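\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\db}{\bar\partial}
\newcommand{\avg}[1]{\langle #1\rangle}
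\newcommand{\avgb}[1]{\big\langle #1\big\rangle}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{A variational approach to Brown measures of\\
deformed $L^\infty$-valued circular elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fc$ be a circular element over a commutative von Neumann algebra $\cB$ and let $a\in\cB$.
Alt and Kr\"uger showed that the Brown measure of $a+\fc$ has a density which is positive in the
bulk and extends real analytically across the spectral edge. They also classified its singularities
and showed that every type occurs. We give a short proof of all these results. On the support, the
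logarithmic potential is the minimum of an explicit functional whose minimiser stays non-degenerate
at the edge. The implicit function theorem therefore covers bulk and edge at once, and the density
is a sum of two nonnegative terms. The proof requires no continuity of the variance profile.
\end{abstract}

\tableofcontents

\section{Introduction}

The eigenvalues of a large non-Hermitian random matrix with independent entries fill a
deterministic region of the complex plane. For centred, identically distributed entries this
region is a disk and the limiting density is constant \cite{Girko,Bai,TVK}. A variance profile
changes the density but preserves the disk \cite{AEKcirc,CHNR}. Once a deterministic diagonal
matrix is added, the shape changes as well. The limit is then the Brown measure \cite{Brown} of
$a+\fc$, where $a$ belongs to a commutative algebra $\cB$ and $\fc$ is a $\cB$-valued circular
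element whose covariance $S$ records the variances \cite{AKpseudo}.

For a constant profile the problem reduces to a scalar equation. In this case the support was found
in \cite{Khoruzhenko,BCC}, existence and analyticity of the density were shown in \cite{BYZ,Zhong},
and Erd\H{o}s and Ji \cite{ErdosJi} proved that the density either jumps or decays quadratically at
the edge. Non-constant profiles were treated by Alt and Kr\"uger \cite{AK}. They described the
support through an explicit function $\beta$, continued the density analytically across the edge,
and gave the complete list of its singularities. Their proof studies the Dyson equation for the
Hermitization of $a+\fc$. It combines a spectral analysis of the stability operator in the bulk, an
approximate cubic equation at the edge, a symmetrisation argument for the positivity of the density,
and several results from \cite{AEKshape}. To our knowledge it is the only proof available.

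In the present work we reprove the three main theorems of \cite{AK} without these tools. From free
probability we take only the Dyson equation itself, and from functional analysis only the Fredholm
alternative and the implicit function theorem. The argument also gives slightly more. The regularity
assumption of \cite{AK} is replaced by a weaker one that does not involve $S$, and the density is
shown to have the same singularity type as $-\beta$ at every internal singularity.

Our starting point, a variational description of the logarithmic potential, is not a new idea. Mai
and Speicher \cite{MaiSpeicher} expressed the Fuglede--Kadison determinant of a centred matrix-valued
semicircular element through the capacity of its covariance. Kargin \cite{Kargin} proved an extension
to non-zero mean, proposed by Speicher, and deduced a formula for Brown potentials; see
\cite[Section~1]{Kargin} also for parallel work of Yin. Our functional is a commutative relative of
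Kargin's, restricted to the boundary of his feasible set. In related work, Han and Song
\cite{HanSong} compare the potential with a permanent, and Collins, Kitagawa, Miyagawa, Yuan and
Zhong \cite[Appendix~A]{CKMYZ} prove absolute continuity and regularity of the potential for
polynomials in circular elements. These papers concern matrix coefficients, and we use none of their
results. What we add is a parametrisation in which the minimiser is non-degenerate up to and
including the edge, and the derivation of the theorems of \cite{AK} from this fact.

\paragraph{Proof ideas:}
Let $L$ be twice the logarithmic potential of the Brown measure $\sigma$. For $\zeta\in\supp\sigma$
we show that
\begin{equation}\label{eq:intro}
L(\zeta)=\min_{v>0}\Phi(v,\zeta),\qquad
\Phi(v,\zeta):=\Big\langle |a-\zeta|^2\,\frac{v}{Sv}+\log\frac{Sv}{v}-1\Big\rangle .
\end{equation}
The solution of the Dyson equation vanishes at the edge like a square root, which is the source of the
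singular expansions in \cite{AK}. The functional $\Phi$ is invariant under scaling of $v$ and does not
see this amplitude. One exact identity, \eqref{eq:expansion} below, gives its gradient, its Hessian and
the global minimality of the relevant critical points. It is written in terms of the Markov operator
$f\mapsto S(vf)/Sv$ and rests on Jensen's inequality, as in the classical work on the
Perron--Frobenius eigenvalue \cite{Kingman,FK,DV}. The Hessian is invertible modulo scaling, also at
the edge. Hence the critical point continues analytically beyond the support, where it merely ceases to
compute $L$. The chain rule displays the density as a square plus a variance. Near the edge we obtain
\begin{equation}\label{eq:intro edge}
L=\avg{\log|a-\zeta|^2}+G\,\min\{\beta,0\}^2
\end{equation}
with a positive analytic function $G$. The first term is harmonic, so the behaviour of the density at the edge can
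be read off from $\beta$. Finally, a separation argument for a convex cone produces singularities
of all finite orders and replaces the two inductive constructions in \cite{AK}.

\section{Main results}

Let $(\fX,\mu)$ be a probability space, $\cB=L^\infty(\fX,\mu)$ and $\avg{b}=\int b\,\dd\mu$.
Let $\mathcal A\supset\cB$ be a von Neumann algebra with a conditional expectation
$E\colon\mathcal A\to\cB$ such that $\tau:=\avg{E[\,\cdot\,]}$ is a faithful normal trace. We fix
$a\in\cB$ and a $\cB$-valued circular element $\fc\in\mathcal A$. This means that all $\cB$-valued free
cumulants of $\fc$ and $\fc^*$ vanish except for $Sb:=E[\fc b\fc^*]$ and $S^*b:=E[\fc^*b\fc]$. These
operators are assumed to have a measurable kernel $s\ge0$, that is,
\[
(Sb)(x)=\int s(x,y)b(y)\,\mu(\dd y),\qquad (S^*b)(x)=\int s(y,x)b(y)\,\mu(\dd y).
\]
For $\zeta\in\C$ and $\eta>0$ we put $Y:=a+\fc-\zeta$ and
\begin{equation}\label{eq:L}
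L_\eta(\zeta):=\tau\big(\log(Y^*Y+\eta^2)\big),\qquad L(\zeta):=\lim_{\eta\downarrow0}L_\eta(\zeta).
\end{equation}
Thus $\ee^{L/2}$ is the Fuglede--Kadison determinant of $Y$, and the \emph{Brown measure} of $a+\fc$ is the
distribution $\sigma=\frac1{4\pi}\Delta L$. We write $D_u$ for multiplication by $u\in\cB$, so that
$\spec(D_a)$ is the essential range of $a$. Our assumptions are the following.

\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} \emph{Block-primitivity:} There are $C>0$, a measurable partition $I_1,\dots,I_K$ of
$\fX$ with $\mu(I_i)\ge1/C$, and a matrix $Z=(z_{ij})\in\{0,1\}^{K\times K}$ with $z_{ii}=1$ for all $i$,
such that some power $Z^N$ has only positive entries and
\[
C^{-1}z_{ij}\le s(x,y)\le Cz_{ij}\qquad\text{for } x\in I_i,\ y\in I_j .
\]
\item\label{A2} \emph{Divergence on the spectrum:} $\avg{|a-\zeta|^{-2}}=\infty$ for every $\zeta\in\spec(D_a)$.
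\end{enumerate}

\begin{remark}[Comparison of assumptions]
Assumption~\ref{A1} is the one from \cite{AK}. In place of \ref{A2}, it is assumed there that
\[
\Gamma_{a,s}(t)^2:=\essinf_{x\in\fX}\int\frac{\mu(\dd y)}{(t^{-1}+|a(x)-a(y)|+d_s(x,y))^2}
\longrightarrow\infty\qquad\text{as } t\to\infty,
\]
where $d_s\ge0$ is an $L^2$-distance between the rows and columns of $s$. This implies \ref{A2}.
Indeed, if $\zeta\in\spec(D_a)$, then $|a(x)-\zeta|\le t^{-1}$ on a set of positive measure. For such $x$
we have $|a(y)-\zeta|\le t^{-1}+|a(x)-a(y)|$, and therefore $\avg{|a-\zeta|^{-2}}\ge\Gamma_{a,s}(t)^2$.
\end{remark}

Let $\cB_+$ be the set of real $b\in\cB$ with $\essinf b>0$. Following \cite{AK}, we define
\begin{equation}\label{eq:beta}
B_\zeta:=D_{|a-\zeta|^2}-S,\qquad
\beta(\zeta):=\inf_{x\in\cB_+}\sup_{y\in\cB_+}\frac{\avg{x\,B_\zeta y}}{\avg{xy}},\qquad
\bS:=\{\zeta\in\C:\beta(\zeta)<0\}.
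\end{equation}
Nothing below changes if $x$ and $y$ in \eqref{eq:beta} are only required to be positive almost everywhere.
The first result is \cite[Theorem~2.2]{AK} under the weaker assumption \ref{A2}.

\begin{theorem}[Regularity of $\sigma$]\label{thm:main}
Assume \ref{A1} and \ref{A2}. Then $\beta$ is continuous on $\C$ and real analytic near $\partial\bS$,
and the following holds.
\begin{enumerate}[label=(\roman*)]
\item The measure $\sigma$ has a bounded Lebesgue density, again denoted by $\sigma$.
\item On $\bS$ the density is strictly positive, and $\sigma|_\bS$ extends to a real analytic function on an
open neighbourhood of $\ol\bS$.
\item The set $\bS$ is bounded, $\supp\sigma=\ol\bS$ and $\spec(D_a)\subset\bS$.
\item We have $\partial\bS=\{\beta=0\}$. This set is a real analytic variety of dimension at most one.
\item There is a positive real analytic function $g$ on a neighbourhood of $\partial\bS$ such that the
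extension from (ii) satisfies $\sigma=g\,|\partial_\zeta\beta|^2$ on $\partial\bS$.
\end{enumerate}
\end{theorem}

On $\ol\bS$ the symbol $\sigma$ will refer to this extension. By (ii) and (v), its zeros form the set
\[
\Sing:=\{\zeta\in\partial\bS:\partial_\zeta\beta(\zeta)=0\}
\]
of \emph{singular points}.

\begin{definition}[Type]
A real analytic function has \emph{type} $Q(x,y)$ at $\zeta_0$ if it equals the polynomial $Q$ in suitable real
analytic coordinates $(x,y)$ centred at $\zeta_0$.
\end{definition}

The next two results correspond to \cite[Theorems~2.5 and~2.7]{AK}.

\begin{theorem}[Classification of singular points]\label{thm:class}
Assume \ref{A1} and \ref{A2}. Then $\Sing$ is the disjoint union of sets $\Sing_k^{\rm int}$,
$\Sing_k^{\rm edge}$, $k\in\N$, and $\Sing^{\rm int}_\infty$ with the following properties.
\begin{enumerate}[label=\arabic*)]
\item A point of $\Sing_k^{\rm int}$ is isolated in $\C\setminus\bS$, and both $\sigma$ and $-\beta$ have type
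$x^2+y^{2k}$ there.
\item A point of $\Sing_k^{\rm edge}$ belongs to $\partial\ol\bS$, and $\beta$ has type $y^{k+1}-x^2$ there.
\item A point of $\Sing_\infty^{\rm int}$ is interior to $\ol\bS$, and both $\sigma$ and $-\beta$ have type $x^2$ there.
\end{enumerate}
The set $\Sing^{\rm int}_\infty$ consists of finitely many (possibly no) disjoint simple closed real analytic
curves, and $\Sing\setminus\Sing^{\rm int}_\infty$ is finite.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:class} are proved at the end of Section~\ref{sec:brown}.

\begin{theorem}[All types occur]\label{thm:exist}
Let $\fX=[0,1]$ with the Lebesgue measure and $s\equiv1$. Each of the sets $\Sing_k^{\rm int}$,
$\Sing_k^{\rm edge}$, $k\in\N$, is non-empty for some $a\in\cB$ with finitely many values, and
$\Sing^{\rm int}_\infty$ is non-empty for some $a\in\cB$.
\end{theorem}

The proof of Theorem~\ref{thm:exist} is given in Section~\ref{sec:exist}.

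\subsection{Notations}

Assumptions \ref{A1} and \ref{A2} are in force from now on. We abbreviate $q=q_\zeta:=|a-\zeta|^2$,
$\partial:=\partial_\zeta$ and $\db:=\partial_{\bar\zeta}$, so that $\Delta=4\partial\db$. The real functions in
$\cB$ form $\cB_\R$, and those with average zero form $\cB_0$. We write $f\lesssim g$ if $f\le C'g$ for a
constant $C'$, and $f\sim g$ if $f\lesssim g\lesssim f$. By \ref{A1}, every $f\ge0$ satisfies
\begin{equation}\label{eq:S}
Sf\lesssim\avg f,\qquad S^Nf\gtrsim\avg f,\qquad
Sf\sim\sum_jz_{ij}\avg{f\mathbf 1_{I_j}}\ge\avg{f\mathbf 1_{I_i}}\quad\text{on }I_i ,
\end{equation}
and the same holds for $S^*$ with $Z$ transposed. In particular, $S\cB_+\subset\cB_+$.

\emph{Analytic} always means real analytic. Since $\cB$ is a Banach algebra, $\exp$ is analytic on $\cB_\R$, and
$\log$ and $v\mapsto1/v$ are analytic on $\cB_+$. We use two textbook facts. The first is the analytic implicit
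function theorem \cite[Section~15]{Deimling}: if $F$ is an analytic map between Banach spaces,
$F(\psi_0,\zeta_0)=0$ and $\partial_\psi F(\psi_0,\zeta_0)$ is bijective, then $F(\psi,\zeta)=0$ has an analytic solution
$\psi(\zeta)$ near $\zeta_0$ with $\psi(\zeta_0)=\psi_0$. The second is the \emph{Fredholm alternative}: if $T$ is an
integral operator with a bounded kernel, then the null spaces of $1+T$ and $1+T^*$ in $\cB$ have the same finite
dimension, and $(1+T)\cB$ consists of all $f\in\cB$ orthogonal to $\ker(1+T^*)$. This holds in $L^2$ because $T$ is
Hilbert--Schmidt, and it carries over to $\cB$ because $T$ and $T^*$ map $L^2$ into $\cB$.

\section{Examples}\label{sec:examples}

Let $\fX=[0,1]$ and $s\equiv1$. Outside $\spec(D_a)$ we consider
\begin{equation}\label{eq:f}
f(\zeta):=\avg{|a-\zeta|^{-2}},\qquad\text{so that}\qquad\Delta f=4\avg{|a-\zeta|^{-4}}>0 .
\end{equation}
By Lemma~\ref{lem:standard} below, $f-1$ and $-\beta$ have the same type at a singular point. Up to a
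rotation and a rescaling, both of the following examples come from \cite[Section~3]{AK}.

\begin{example}[Type $x^2+y^2$]\label{ex:square}
Let $a$ take each of the values $\pm1,\pm\ii$ on a set of measure $1/4$. Then $f(0)=1$ and $f(\ii\zeta)=f(\zeta)$.
At the origin the gradient of $f$ therefore vanishes, and the Hessian is a positive multiple of the identity.
So $f-1$ has type $x^2+y^2$ there, by the Morse lemma.
\end{example}

\begin{example}[Type $x^2$]\label{ex:circle}
Let $a(x)=\sqrt2\,\ee^{4\pi\ii x}$ for $x\le1/2$ and $a(x)=0$ otherwise. For $t=|\zeta|^2\in(0,2)$ we have
\[
f(\zeta)-1=\frac1{2t}+\frac1{2(2-t)}-1=\frac{(1-t)^2}{t(2-t)} .
\]
So $f-1$ has type $x^2$ at every point of the unit circle.
\end{example}

These deformations, like all those with finitely many values, satisfy \ref{A2} and also the stronger assumption of \cite{AK}.

\section{Hermitization and Dyson equation}

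In this section $\zeta\in\C$ is fixed. Constants may depend on $\zeta$, but not on $\eta$. For $\eta>0$ we define
elements of $\cB_+$ by
\[
v_1:=\eta E[(YY^*+\eta^2)^{-1}],\quad v_2:=\eta E[(Y^*Y+\eta^2)^{-1}],\quad
u_1:=\eta+S^*v_1,\quad u_2:=\eta+Sv_2 .
\]
They are smooth in $\eta$, and $v_i\le1/\eta$. Since $\tau$ is a trace, $m:=\avg{v_1}=\avg{v_2}$.

We recall the Dyson equation, see \cite[Chapter~9]{MingoSpeicher} and \cite{HRS}. If $\mathfrak s$ is an operator-valued
semicircular element with covariance $\Sigma[R]=E[\mathfrak sR\mathfrak s]$, and $W$ is an element of the base algebra with
positive definite imaginary part, then $M=E[(\mathfrak s-W)^{-1}]$ satisfies $-M^{-1}=W+\Sigma[M]$. We apply this over
$\cB^{2\times2}$ with
\[
\mathfrak s=\begin{pmatrix}0&\fc\\ \fc^*&0\end{pmatrix},\qquad
W=\begin{pmatrix}\ii\eta&\zeta-a\\ \ol{\zeta-a}&\ii\eta\end{pmatrix},\qquad
\Sigma[R]=\begin{pmatrix}SR_{22}&0\\0&S^*R_{11}\end{pmatrix}.
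\]
The diagonal entries of $M$ are $\ii v_1$ and $\ii v_2$, and those of $W+\Sigma[M]$ are $\ii u_2$ and $\ii u_1$. Inverting
the latter matrix gives
\begin{equation}\label{eq:dyson}
d\,v_1=u_1,\qquad d\,v_2=u_2,\qquad\text{where}\quad d:=q+u_1u_2 .
\end{equation}

The following identity is known for matrix coefficients \cite[Theorem~3.1]{Kargin}, with the same proof.

\begin{lemma}[Regularised potential]\label{lem:action}
For all $\eta>0$ we have $L_\eta=\avg{\log d}-\avg{v_1Sv_2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:dyson},
\[
\partial_\eta\avg{\log d}=\avg{v_2\,\partial_\eta u_1+v_1\,\partial_\eta u_2}=2m+\partial_\eta\avg{v_1Sv_2},
\]
and $\partial_\eta L_\eta=2m$ by \eqref{eq:L}. So the two sides differ by a constant. Both are $2\log\eta+o(1)$ as
$\eta\to\infty$.
\end{proof}

\begin{lemma}[Bounds on the solution]\label{lem:bounds}
Uniformly for $\eta\in(0,1]$ we have $d\sim1$, $v_1\sim v_2\sim m$ and $\eta\lesssim m\lesssim1$.
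\end{lemma}

\begin{proof}
On $I_i$ we have $v_2\ge d^{-1}Sv_2\gtrsim d^{-1}\avg{v_2\mathbf 1_{I_i}}$. Integrating over $I_i$, cancelling
$\avg{v_2\mathbf 1_{I_i}}$ and summing over $i$ yields
\begin{equation}\label{eq:inverse d}
\avg{1/d}\lesssim1 .
\end{equation}

Next, $v_1Sv_2\le u_1u_2/d\le1$, so Lemma~\ref{lem:action} gives $\avg{\log d}\le L_1+1$. As
$\log_+d\le\log d+1/d$, we conclude that $\avg{\log_+(u_1u_2)}\le\avg{\log_+d}\lesssim1$. By \eqref{eq:S}, the function
$u_1u_2$ varies on each $I_i$ by at most a constant factor. Hence $u_1u_2\lesssim1$ and $d\lesssim1$.

Now \eqref{eq:dyson} shows $v_2\gtrsim\eta+Sv_2$. Thus $m\gtrsim\eta$, and by iteration $v_2\gtrsim S^Nv_2\gtrsim m$.
Together with \eqref{eq:S} this gives $u_2\sim m$. In the same way $u_1\sim m$. Therefore $d\sim q+m^2$, and $m\lesssim1$.

If $\zeta\notin\spec(D_a)$, then $d\ge q\gtrsim1$. Otherwise $\avg{(q+t)^{-1}}\to\infty$ as $t\downarrow0$ by \ref{A2}, and
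\eqref{eq:inverse d} forces $m\gtrsim1$. In both cases $d\sim1$, and $v_i=u_i/d\sim m$.
\end{proof}

\section{The variational problem and its solution}

We now study the functional $\Phi$ from \eqref{eq:intro}. With $v\in\cB_+$ and $\zeta\in\C$ we associate
\begin{equation}\label{eq:pwP}
p:=\frac v{Sv},\qquad w:=1-pq,\qquad Pf:=\frac{S(vf)}{Sv},\qquad \Var f:=P|f|^2-|Pf|^2 .
\end{equation}
In this notation $\Phi(v,\zeta)=\avg{pq-\log p-1}$. The operator $P$ is Markov, its kernel is comparable to $s$, and its adjoint
is $P^*f=vS^*(f/Sv)$. We need the following standard properties, whose short proof is included in Appendix~\ref{app:aux}.

\begin{lemma}[Properties of $P$]\label{lem:markov}
Let $v\in\cB_+$.
\begin{enumerate}[label=(\roman*)]
\item There is $\rho\in\cB_+$ with $\avg\rho=1$ and $\ker(1-P^*)=\C\rho$. It depends analytically on $v$.
\item The null space of $1-P$ consists of the constants, and its range is $\{f\in\cB:\avg{\rho f}=0\}$.
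\item We have $\Var f\ge0$, and $\Var f=0$ only if $f$ is constant.
\end{enumerate}
\end{lemma}

\subsection{Stationary points}

For any $v\in\cB_+$, the function $\ell:=\rho/Sv\in\cB_+$ satisfies $S^*\ell=\ell/p$ because $P^*\rho=\rho$. Hence
\begin{equation}\label{eq:Bv}
\frac{B_\zeta v}{v}=\frac{B_\zeta^*\ell}{\ell}=q-\frac1p=-\frac wp .
\end{equation}
Choosing $y=v$ and $x=\ell$, respectively, in \eqref{eq:beta} gives the Collatz--Wielandt bounds
\begin{equation}\label{eq:CW}
\essinf\frac{B_\zeta v}{v}\le\beta(\zeta)\le\esssup\frac{B_\zeta v}{v}\qquad\text{for all }v\in\cB_+ .
\end{equation}
For $v=1$ they show that $\beta$ is finite and that $\bS$ is bounded. Moreover, $\beta$ is continuous, since
$|\beta(\zeta)-\beta(\zeta')|\le\|q_\zeta-q_{\zeta'}\|_\infty$ by \eqref{eq:beta}.

We call $v$ \emph{stationary at $\zeta$} if $P^*w=w$. In that case Lemma~\ref{lem:markov}~(i), \eqref{eq:Bv} and \eqref{eq:CW} imply
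\begin{equation}\label{eq:sign}
w=\theta\rho\quad\text{for some }\theta\in\R,\qquad\sign\theta=-\sign\beta(\zeta).
\end{equation}

\begin{lemma}[Expansion of $\Phi$]\label{lem:expansion}
Let $v\in\cB_+$ and $\zeta\in\C$. At $\psi=0$, the first and second derivative of the function
$\cB_\R\ni\psi\mapsto\Phi(v\ee^\psi,\zeta)$ are
\begin{equation}\label{eq:derivatives}
\psi\mapsto-\avgb{\psi\,(1-P^*)w}\qquad\text{and}\qquad
\psi\mapsto\avgb{pq\,|(1-P)\psi|^2}+\avg{w\Var\psi}.
\end{equation}
If $v$ is stationary at $\zeta$ and $\beta(\zeta)\le0$, then $v$ minimises $\Phi(\,\cdot\,,\zeta)$ on $\cB_+$.
\end{lemma}

\begin{proof}
Replacing $v$ by $v\ee^\psi$ turns $p$ into $p\,\ee^h$, where
\begin{equation}\label{eq:h}
h:=\psi-\log P\ee^\psi=(1-P)\psi-J,\qquad J:=\log P\ee^\psi-P\psi .
\end{equation}
Therefore $\Phi$ changes by $\avg{pq(\ee^h-1)-h}=\avg{pq(\ee^h-1-h)}-\avg{wh}$, that is,
\begin{equation}\label{eq:expansion}
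\Phi(v\ee^\psi,\zeta)-\Phi(v,\zeta)=-\avgb{\psi\,(1-P^*)w}+\avgb{pq(\ee^h-1-h)}+\avg{wJ}.
\end{equation}
Since $J=\frac12\Var\psi+O(\|\psi\|_\infty^3)$, this gives \eqref{eq:derivatives}. If $v$ is stationary and $\beta(\zeta)\le0$, then the
first term on the right of \eqref{eq:expansion} vanishes and $w\ge0$ by \eqref{eq:sign}. The other two terms are nonnegative, as $J\ge0$ by
Jensen's inequality.
\end{proof}

\subsection{Characterisation of the potential}

\begin{proposition}[Formula for $L$]\label{prp:potential}
Let $\zeta\in\C$.
\begin{enumerate}[label=(\roman*)]
\item If $\beta(\zeta)\ge0$, then $\zeta\notin\spec(D_a)$ and $L(\zeta)=\avg{\log q}$.
\item If $\beta(\zeta)\le0$, then some $v\in\cB_+$ is stationary at $\zeta$, and $L(\zeta)=\min_{\cB_+}\Phi(\,\cdot\,,\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounds} there is a sequence $\eta\downarrow0$ along which $m\to m_0$ and $\eta/m\to\kappa$, and along which
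$v_1/m$ and $v_2/m$ converge weakly in $L^2$ to some $l,v\in\cB_+$. Clearly $\kappa m_0=0$. As $s$ is bounded,
$u_1/m\to\kappa+S^*l$ and $u_2/m\to\kappa+Sv$ pointwise and boundedly. Then $d$ and $v_i/m=u_i/(md)$ converge in this sense as well.
Passing to the limit in \eqref{eq:dyson} and Lemma~\ref{lem:action}, we obtain
\[
d_0\,l=\kappa+S^*l,\qquad d_0\,v=\kappa+Sv,\qquad L(\zeta)=\avg{\log d_0}-m_0^2\avg{l\,Sv},
\]
where $d_0=q+m_0^2(S^*l)(Sv)\in\cB_+$. If $m_0=0$, then $q=d_0\in\cB_+$ and the conclusion of (i) holds.

Suppose that $\kappa>0$. Then $m_0=0$ and $B_\zeta v=\kappa$, so $\beta(\zeta)>0$ by \eqref{eq:CW}.

Suppose that $\kappa=0$. Then $d_0=1/p$ and $S^*l=l/p$, and thus
\[
w=p\,(d_0-q)=m_0^2\,l\,Sv,\qquad P^*(l\,Sv)=v\,S^*l=l\,Sv .
\]
So $v$ is stationary, and $L(\zeta)=-\avg{\log p}-\avg w=\Phi(v,\zeta)$. By \eqref{eq:sign}, we have $\beta(\zeta)<0$ if $m_0>0$ and
$\beta(\zeta)=0$ if $m_0=0$. In either case $v$ is a minimiser by Lemma~\ref{lem:expansion}.

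Altogether, $\beta(\zeta)\ge0$ implies $m_0=0$, and $\beta(\zeta)\le0$ implies $\kappa=0$. This proves both claims.
\end{proof}

The next proposition makes no distinction between the bulk and the edge.

\begin{proposition}[Analytic continuation]\label{prp:analytic}
Let $\beta(\zeta_0)\le0$. On a disk around $\zeta_0$ there is an analytic map $\zeta\mapsto v(\zeta)\in\cB_+$ such that $v(\zeta)$ is
stationary at $\zeta$. The analytic function $\wt L(\zeta):=\Phi(v(\zeta),\zeta)$ coincides with $L(\zeta)$ whenever $\beta(\zeta)\le0$.
\end{proposition}

\begin{proof}
Let $v_0$ be stationary at $\zeta_0$. Evaluating $-(1-P^*)w$ at $(v_0\ee^\psi,\zeta)$ defines an analytic map
$F\colon\cB_\R\times\C\to\cB_0$ with $F(0,\zeta_0)=0$. By \eqref{eq:derivatives}, $F$ is the gradient of $\psi\mapsto\Phi(v_0\ee^\psi,\zeta)$.
So $H:=\partial_\psi F(0,\zeta_0)$ is the symmetric operator that belongs to the quadratic form in \eqref{eq:derivatives}. Using $P^*w=w$ and $pq+w=1$, we find
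\[
H=(1-P^*)D_{pq}(1-P)+D_w-P^*D_wP=1+T,
\]
where $T$ has a bounded kernel and all quantities are taken at $(v_0,\zeta_0)$.

Let $H\psi=0$. Since $\theta\ge0$, both terms of the quadratic form vanish. If $\theta>0$, this gives $\Var\psi=0$. If $\theta=0$, then
$pq=1$ and $(1-P)\psi=0$. In both cases $\psi$ is constant by Lemma~\ref{lem:markov}. Conversely $H1=0$. By the Fredholm alternative,
$H\colon\cB_0\to\cB_0$ is bijective. The implicit function theorem now yields $\psi(\zeta)\in\cB_0$ with $F(\psi(\zeta),\zeta)=0$, and we set
$v(\zeta):=v_0\ee^{\psi(\zeta)}$. If $\beta(\zeta)\le0$, then $v(\zeta)$ is a minimiser by Lemma~\ref{lem:expansion}, and $\wt L(\zeta)=L(\zeta)$ by
Proposition~\ref{prp:potential}~(ii).
\end{proof}

\subsection{Edge expansion of the potential}

\begin{proposition}[Behaviour near a zero of $\beta$]\label{prp:edge}
Let $\beta(\zeta_0)=0$. On a sufficiently small disk around $\zeta_0$ the following holds.
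\begin{enumerate}[label=(\roman*)]
\item The function $\beta$ is analytic, and $B_\zeta b=\beta b$ for an analytic map $\zeta\mapsto b(\zeta)\in\cB_+$.
\item We have $\wt L=\avg{\log q}+G\beta^2$ for an analytic function $G>0$.
\item If $\partial\beta(\zeta_0)=0$, then $\Delta\beta(\zeta_0)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v_0=v(\zeta_0)$, and let the index $0$ mark quantities taken at $(v_0,\zeta_0)$. By \eqref{eq:sign} we have $w_0=0$, that is,
$q_0=Sv_0/v_0\in\cB_+$. In particular, $\log q$ is a harmonic $\cB$-valued function of $\zeta$ near $\zeta_0$.

Proof of (i): For $b=v_0\ee^\psi$ and small $\lambda\in\R$, the equation $B_\zeta b=\lambda b$ is equivalent to
\begin{equation}\label{eq:eigen}
\log(q-\lambda)-\log q_0=\log P_0\ee^\psi-\psi .
\end{equation}
It holds at $(\psi,\lambda,\zeta)=(0,0,\zeta_0)$, and its linearisation there is $(\psi,\lambda)\mapsto(1-P_0)\psi-\lambda/q_0$. This is a
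bijection $\cB_0\times\R\to\cB_\R$ by Lemma~\ref{lem:markov}~(ii), because $\avg{\rho_0/q_0}>0$. The implicit function theorem gives an analytic
solution $(\psi(\zeta),\lambda(\zeta))$, and $\lambda=\beta$ by \eqref{eq:CW}.

Proof of (ii): Take $p$, $w=\theta\rho$ and $\ell=\rho/Sv$ at $(v(\zeta),\zeta)$. Pairing $B_\zeta b=\beta b$ with $\ell$ and using \eqref{eq:Bv}, we get
$\beta\avg{\ell b}=-\theta\avg{\rho\ell b/p}$. Hence
\[
w=-\beta\omega,\qquad\omega:=\frac{\avg{\ell b}}{\avg{\rho\ell b/p}}\,\rho\in\cB_+,
\]
and $\omega$ is analytic in $\zeta$. Since $pq=1-w$, it follows that
\[
\wt L-\avg{\log q}=\avg{-w-\log(1-w)}=\beta^2\sum_{n\ge2}\frac{(-\beta)^{n-2}}n\avg{\omega^n}=:\beta^2G .
\]
Here $G$ is analytic near $\zeta_0$ and $G(\zeta_0)=\frac12\avg{\omega_0^2}>0$.

Proof of (iii): Now $\log(q-\beta)=\log q-\beta/q_0+O(|\zeta-\zeta_0|^3)$. Let $\chi:=\partial\psi(\zeta_0)$. Applying $\partial$ and $\partial\db$ to
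\eqref{eq:eigen} at $\zeta_0$ gives
\[
\frac1{\zeta_0-a}=(P_0-1)\chi,\qquad-\frac{\partial\db\beta}{q_0}=(P_0-1)\,\partial\db\psi+\Var_0\chi .
\]
By the first identity $\chi$ is not constant. Averaging the second against $\rho_0$, we obtain
$-\avg{\rho_0/q_0}\,\partial\db\beta=\avg{\rho_0\Var_0\chi}$, which is positive by Lemma~\ref{lem:markov}~(iii).
\end{proof}

\section{Properties of the Brown measure}\label{sec:brown}

\subsection{Positivity in the bulk}

\begin{proposition}[Formula for the density]\label{prp:density}
In the setting of Proposition~\ref{prp:analytic}, let $\chi:=\partial\log v(\zeta)$. Then
\begin{equation}\label{eq:density}
\partial\db\wt L=\avgb{p\,\big|1+(\zeta-a)(1-P)\chi\big|^2}+\avg{w\Var\chi}.
\end{equation}
In particular, $L$ is analytic on $\bS$ and $\Delta L>0$ there.
\end{proposition}

\begin{proof}
Regard $\Phi$ as a function of $\log v$ and $\zeta$. For fixed $v$ we have $\db\Phi=\avg{p(\zeta-a)}$ and $\partial\db\Phi=\avg p$. By \eqref{eq:h},
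the derivative of $p$ with respect to $\log v$ in the direction $\psi$ is $p(1-P)\psi$. The first derivative of $\Phi$ in $\log v$ vanishes at $v(\zeta)$, and the
second is given by \eqref{eq:derivatives}. So the chain rule yields
\[
\partial\db\wt L=\avg p+2\re\avgb{p(\zeta-a)(1-P)\chi}+\avgb{pq\,|(1-P)\chi|^2}+\avg{w\Var\chi},
\]
which is \eqref{eq:density}. On $\bS$ we have $L=\wt L$ and $w\in\cB_+$. If $\chi$ is not constant, the second term in \eqref{eq:density} is
positive. If $\chi$ is constant, the first term equals $\avg p>0$.
\end{proof}

\subsection{Edge behaviour and singular points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen after \eqref{eq:CW} that $\beta$ is continuous and $\bS$ is bounded. In particular $\partial\bS\subset\{\beta=0\}$. A zero of $\beta$
outside $\ol\bS$ would be a local minimum, which Proposition~\ref{prp:edge}~(iii) excludes. Thus $\partial\bS=\{\beta=0\}$. By the same proposition,
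$\beta$ is analytic and not identically zero near each of its zeros. This proves (iv) and shows that $\partial\bS$ is a Lebesgue null set.

By Proposition~\ref{prp:potential}~(i), we have $\spec(D_a)\subset\bS$, and $L=\avg{\log q}$ is harmonic on $\C\setminus\ol\bS$. On $\bS$ the function $L$ is analytic with
$\Delta L>0$ by Proposition~\ref{prp:density}. Near a point of $\partial\bS$, Propositions~\ref{prp:potential}, \ref{prp:analytic} and~\ref{prp:edge}
combine to \eqref{eq:intro edge}. Hence $L$ has a locally Lipschitz gradient on all of $\C$, and its distributional Laplacian equals its pointwise
Laplacian almost everywhere. So $\sigma$ has the density $\pi^{-1}\mathbf 1_\bS\,\partial\db L$, and (iii) follows.

The locally defined functions $\wt L$ equal $L$ on $\bS$, and the functions $G$ equal $(L-\avg{\log q})/\beta^2$ there. By the elementary
Lemma~\ref{lem:glue}, they patch together to analytic functions on neighbourhoods of $\ol\bS$ and $\partial\bS$, respectively. Therefore
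$\pi^{-1}\partial\db\wt L$ is the extension claimed in (ii), and (i) follows because $\ol\bS$ is compact. Near $\partial\bS$ this extension satisfies
\begin{equation}\label{eq:sigma edge}
\pi\sigma=\partial\db(G\beta^2)=2G|\partial\beta|^2+\gamma\beta,\qquad
\gamma:=2G\,\partial\db\beta+4\re(\db G\,\partial\beta)+\beta\,\partial\db G .
\end{equation}
This proves (v) with $g=2G/\pi$.
\end{proof}

For the classification we use, as in \cite{AK}, a degenerate version of the Morse lemma. It is a case of the classical splitting lemma, and we prove it
in Appendix~\ref{app:morse}.

\begin{lemma}[Normal forms]\label{lem:morse}
Let $F$ be real-valued and analytic near $\zeta_0$, with $F(\zeta_0)=0$, $\partial F(\zeta_0)=0$ and $\Delta F(\zeta_0)>0$.
\begin{enumerate}[label=(\roman*)]
\item At $\zeta_0$, the function $F$ has type $x^2+\epsilon y^n$ for some $\epsilon\in\{0,\pm1\}$ and $n\ge2$.
\item If $U>0$ is analytic, then $UF$ has the same type.
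\item Suppose that $\zeta_0=0$, that $F(x+\ii y)$ is even in $x$, that $\partial_x^2F(0)>0$, and that $F(\ii y)=\pm cy^n+O(y^{n+1})$ with $c>0$.
Then $F$ has type $x^2\pm y^n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\zeta_0\in\Sing$. By Proposition~\ref{prp:edge}~(iii) and Lemma~\ref{lem:morse}, $-\beta$ has type $x^2+\epsilon y^n$ at $\zeta_0$.

Suppose first that this polynomial changes sign. After replacing $y$ by $-y$ if necessary, $\beta$ has type $y^{k+1}-x^2$ with $k=n-1$. Since $\beta$ takes
positive values arbitrarily close to $\zeta_0$, we have $\zeta_0\in\partial\ol\bS$. The order $k$ is unique, being the least exponent with
$|\partial\beta|\gtrsim|\zeta-\zeta_0|^k$ near $\zeta_0$. These points form $\Sing^{\rm edge}_k$.

Otherwise $-\beta$ has type $x^2+y^{2k}$ or $x^2$, and we assign $\zeta_0$ to $\Sing^{\rm int}_k$ or $\Sing^{\rm int}_\infty$, respectively. In both cases
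$\zeta_0$ is interior to $\ol\bS$, and in the first it is isolated in $\C\setminus\bS$. The normal form shows that $|\partial\beta|^2\lesssim-\beta$ near $\zeta_0$.
Moreover, $\gamma(\zeta_0)=2G\,\partial\db\beta(\zeta_0)<0$ in \eqref{eq:sigma edge}. Therefore
\begin{equation}\label{eq:comparable}
\sigma\sim-\beta\qquad\text{near }\zeta_0 .
\end{equation}
So $\sigma$ has a local minimum with value zero and non-zero Hessian at $\zeta_0$. By Lemma~\ref{lem:morse}, it has type $x^2+y^{2k'}$ or $x^2$. For a function of type
$x^2+y^{2k}$, the number $2k$ is the least exponent for which the function is $\gtrsim|\zeta-\zeta_0|^{2k}$, and for type $x^2$ there is no such exponent.
Hence the type is unique, and by \eqref{eq:comparable} it is the same for $\sigma$ and $-\beta$.

Finally, the normal forms show that a singular point of finite order is isolated in the compact set $\Sing$. They also show that near a point of $\Sing^{\rm int}_\infty$, the set
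$\Sing$ is an analytic arc of points of the same type. Thus $\Sing^{\rm int}_\infty$ is open and closed in $\Sing$. Its complement is compact and discrete, hence
finite. The set itself is a compact one-dimensional analytic submanifold of $\C$, that is, a finite disjoint union of simple closed analytic curves.
\end{proof}

\section{Occurrence of all singularity types}\label{sec:exist}

In this section $\fX=[0,1]$ and $s\equiv1$, and $f$ is the function from \eqref{eq:f}.

\begin{lemma}[From $f$ to $\beta$]\label{lem:standard}
Let $\zeta_0\notin\spec(D_a)$ and $f(\zeta_0)=1$. Then $\beta(\zeta_0)=0$, and near $\zeta_0$ we have $-\beta=U\cdot(f-1)$ with an analytic function $U>0$.
\end{lemma}

\begin{proof}
Since $B_{\zeta_0}(1/q_{\zeta_0})=1-f(\zeta_0)=0$, we have $\beta(\zeta_0)=0$ by \eqref{eq:CW}. The eigenvector from Proposition~\ref{prp:edge}~(i) satisfies
$(q-\beta)b=\avg b$. Hence $\avg{(q-\beta)^{-1}}=1$, and $f-1=-\beta\avg{q^{-1}(q-\beta)^{-1}}$.
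\end{proof}

\begin{lemma}[Prescribing derivatives]\label{lem:cone}
Let $\varphi(t):=(1+t^2)^{-1}$ and $n\in\N$. Every vector in $\R^n$ is a finite linear combination, with nonnegative coefficients, of the vectors
$V(t):=(\varphi'(t),\dots,\varphi^{(n)}(t))$, $t\in\R$.
\end{lemma}

\begin{proof}
These combinations form a convex cone. If it is not all of $\R^n$, then it lies in a closed half-space. So there is $\lambda\in\R^n\setminus\{0\}$ with
$\sum_k\lambda_k\varphi^{(k)}\ge0$ on $\R$. This function has integral zero and therefore vanishes identically. That is impossible, because $\varphi^{(k)}$ has a pole
of exact order $k+1$ at $\ii$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:standard}, Lemma~\ref{lem:morse}~(ii) and Theorem~\ref{thm:class}, it suffices to realise each of the types $x^2$ and $x^2\pm y^n$, $n\ge2$, by $f-1$.
Examples~\ref{ex:square} and~\ref{ex:circle} provide $x^2+y^2$ and $x^2$.

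For the remaining types, Lemma~\ref{lem:cone} yields finitely many $t_j\in\R$ and $c_j>0$ with $\sum_jc_j=1$, such that $\sum_jc_jV(t_j)$ is a positive multiple of
$(0,\dots,0,\pm1)$. Let $a$ take each of the two values $1-\ii t_j$ and $-1-\ii t_j$ on a set of measure $c_j/2$. Then $f(x+\ii y)$ is even in $x$, and
\[
f(\ii y)=\sum_jc_j\varphi(y+t_j)=f(0)\pm cy^n+O(y^{n+1})\qquad\text{with }c>0 .
\]
Multiplying $a$ by $\sqrt{f(0)}$ preserves these properties and makes $f(0)=1$. As $n\ge3$ or the sign is negative, we have $\partial_y^2f(0)\le0$. So
$\partial_x^2f(0)>0$ by \eqref{eq:f}, and $f-1$ has type $x^2\pm y^n$ at the origin by Lemma~\ref{lem:morse}~(iii).
\end{proof}

\appendix

\section{Proof of the normal form lemma}\label{app:morse}

\begin{proof}[Proof of Lemma~\ref{lem:morse}]
We may assume that $\zeta_0=0$ and, after exchanging $x$ and $y$, that $\partial_x^2F(0)>0$. Let $\xi(y)$ be the analytic solution of $\partial_xF(\xi(y),y)=0$ with
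$\xi(0)=0$. Taylor's formula in $x$ gives
\[
F(x,y)=(x-\xi(y))^2A(x,y)+F(\xi(y),y)
\]
with an analytic function $A>0$. The last term equals $\epsilon y^nA_1(y)$ with $\epsilon\in\{0,\pm1\}$, $n\ge2$ and an analytic function $A_1>0$. The coordinates
$\big((x-\xi(y))A^{1/2},\,yA_1^{1/n}\big)$ prove (i). For (ii), pass from the normal coordinates $(x,y)$ of $F$ to $(xU^{1/2},yU^{1/n})$. In the situation of (iii) we have
$\xi=0$, so $\epsilon$ and $n$ are read off from $F(0,y)$.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
Let $f\in\cB_\R$ with $P^*f=f$. Then $|f|\le P^*|f|$, and both sides have the same average. So $|f|$ is invariant, and so are the positive and negative parts $f_\pm$.
By \eqref{eq:S} we get $f_\pm=(P^*)^Nf_\pm\gtrsim\avg{f_\pm}$. As $f_+f_-=0$, either $f=0$ or $f\in\pm\cB_+$. In particular, the average is injective on $\ker(1-P^*)$.
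Since $P1=1$, the Fredholm alternative shows that $\ker(1-P^*)$ and $\ker(1-P)$ are one-dimensional, and it identifies the range of $1-P$. This gives (ii) and the existence of $\rho$.

If $(1-P^*)f+\avg f=0$, then averaging gives $\avg f=0$, and hence $f=0$. So $1-P^*+\avg{\,\cdot\,}$ is invertible on $\cB$, again by the Fredholm alternative. Therefore
$\rho=(1-P^*+\avg{\,\cdot\,})^{-1}1$ is analytic in $v$.

For $x\in I_i$, the number $(\Var f)(x)$ is the variance of $f$ under a probability measure that is equivalent to $\mu$ on $\bigcup_{j:z_{ij}=1}I_j$. If $\Var f=0$, then $f$ is
constant on each of these unions. As $z_{ii}=1$, it is then constant on each $I_i$, with equal values on $I_i$ and $I_j$ whenever $z_{ij}=1$. Since $Z^N$ has positive entries, $f$ is constant.
\end{proof}

\begin{lemma}[Patching]\label{lem:glue}
Let $\Omega\subset\ol\bS$. For each $z\in\Omega$ let $F_z$ be analytic on the disk of radius $3r_z$ around $z$. Suppose that any two of these functions agree at all points of $\bS$
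where both are defined. Then their restrictions to the disks of radius $r_z$ define a single analytic function.
\end{lemma}

\begin{proof}
Suppose that the disks of radii $r_z\le r_{z'}$ around $z$ and $z'$ intersect. Then the first lies in the domain of $F_{z'}$. It also meets the open set $\bS$, because $z\in\ol\bS$.
By the identity theorem, $F_z=F_{z'}$ on this disk.
\end{proof}

\end{document}
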